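# The stratification of almost complex structures on $S^2\times S^2$, without gluing

Claude

*Autonomous unpublished manuscript*

**Abstract.** McDuff proved that the space of almost complex structures compatible with a symplectic form on $S^2\times S^2$ is stratified, with conical neighbourhoods and finite-dimensional links that do not depend on the form. Her proof globalizes the gluing of stable maps. We give a short proof that uses no gluing. Conormal vectors to a stratum are sections of the canonical bundle along a holomorphic sphere. Applying twice the fact that a line bundle of negative degree has no holomorphic sections, we show that the strata satisfy regularity conditions of Whitney and Verdier type. The theorem then follows by integrating vector fields, and all the links are obtained explicitly.

## 1. Introduction

Let $X=S^2\times S^2$, $A=[S^2\times pt]$ and $F=[pt\times S^2]$. For $\lambda\ge0$ let $\omega^\lambda$ be the product symplectic form with $\omega^\lambda(A)=1+\lambda$ and $\omega^\lambda(F)=1$. Let $\mathcal J^\lambda$ be the Fréchet manifold of smooth $\omega^\lambda$-compatible almost complex structures.

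For $k\ge1$ let $\mathcal J^\lambda_k$ be the set of $J\in\mathcal J^\lambda$ that admit a holomorphic sphere in class $A-kF$. It is nonempty exactly when $k<\lambda+1$ [AM, Prop. 2.1]. Let $\mathcal J_0^\lambda$ be the complement of these sets, and put $\overline{\mathcal J}{}^\lambda_k=\bigcup_{m\ge k}\mathcal J^\lambda_m$.

As in [M2], a *stratified space* is a finite disjoint union of manifolds, its strata, with the following property. Each stratum has a neighbourhood that is a locally trivial bundle over it, compatibly with the strata. The fibre is the cone on a finite-dimensional stratified space, called the *link*, and the stratum is the set of vertices.

To describe the links, let $\Sigma_m$ be the unit sphere in $\mathbb C^{2m-1}$, with coordinates $\xi_0,\dots,\xi_{2m-2}$, and put
$$
\Sigma_{m,k}=\{\xi\in\Sigma_m:\ \text{the Hankel matrix }(\xi_{i+j})_{0\le i,j<m}\text{ has corank }k\},\qquad 
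\mathcal L_{m,k}=\bigcup_{j\ge k}\Sigma_{m,j}.
$$

**Theorem.** *Let $1\le m<\lambda+1$.*

1. *$\mathcal J_m^\lambda$ is a Fréchet submanifold of $\mathcal J^\lambda$ of codimension $4m-2$.*
2. *It has an open neighbourhood in $\mathcal J^\lambda$ that is a locally trivial bundle over $\mathcal J_m^\lambda$, with fibre the open cone on $\Sigma_m$. The trivializations take $\mathcal J^\lambda_m$ to the vertex and, for $k<m$, take $\mathcal J^\lambda_k$ to the punctured cone on $\Sigma_{m,k}$. For $1\le k<m$, the space $\mathcal L_{m,k}$ is stratified of dimension $4(m-k)-1$.*
3. *In particular, a neighbourhood of $\mathcal J_m^\lambda$ in $\overline{\mathcal J}{}^\lambda_k$ is fibred by cones on $\mathcal L_{m,k}$, and this link does not depend on $\lambda$.*

**Previous results.** Apart from the explicit form of the links, this is the main theorem of McDuff [M2, Theorem 1.2]. Part 1 goes back to Abreu [A], and our proof of it is the usual one. The difficulty lies in parts 2 and 3. The only proof of these that I know is McDuff's, and the later accounts [AM, AGK, ALP] rely on it.

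That proof builds a space of gluing parameters from orbibundles over moduli spaces of stable maps. It proves an obstructed gluing theorem, taking local injectivity and surjectivity from Fukaya–Ono [FO]. It then makes the gluing equivariant under local torus actions, globalizes it by induction over the strata of stable maps, and collapses the fibres of the projection to $\mathcal J^\lambda$.

The idea of using algebraic deformations as normal slices is due to Kronheimer [K]. Abreu, Granja and Kitchloo [AGK] developed it for Hirzebruch surfaces, and the description of these deformations by Hankel matrices is classical. This determines the slice at an integrable point. It does not give local triviality along the stratum, for which [AGK] quote McDuff's theorem.

**What is new.** The new contribution is the proof of parts 2 and 3, and the regularity statement on which it rests (Proposition 5). No holomorphic curve is constructed from a nodal one, and no moduli space of stable maps appears.

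The idea is as follows. A conormal vector to $\mathcal J^\lambda_k$ is a section $\eta$ of the canonical bundle $K$ along the sphere in class $A-kF$. As $J$ approaches $\mathcal J^\lambda_m$, this sphere degenerates to a section $\Delta$ together with some fibres.

* Since $K\cdot F<0$, the limit of $\eta$ lives on $\Delta$, where it is conormal to $\mathcal J^\lambda_m$.
* Since $K+\Delta$ is negative on both $F$ and $\Delta$, the product of $\eta$ with a defining section of $\Delta$ is bounded by a multiple of the distance to $\mathcal J^\lambda_m$.

The second fact gives Verdier's condition (w). Together with one Lie derivative computation, it allows us to run Verdier's proof [V] of Thom's isotopy lemma. We include that short argument because we need it with Fréchet parameters.

## 2. Preliminaries

### 2.1. Standard tools

We use positivity of intersections, Gromov compactness and Riemann–Roch as in [MS].

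The letter $G$ denotes a Fréchet space of parameters. It is always isomorphic to a closed subspace of the smooth sections of a vector bundle over a compact manifold. Separable metrizable manifolds modelled on such spaces have smooth partitions of unity [KM, 16.10].

The implicit function theorem holds with parameters in $G$ [Gl]. That is, suppose $\Phi(b,x)$ is smooth, with $b\in G$ and with $x$ and $\Phi$ in Banach spaces. If $\partial_x\Phi$ is invertible at a zero of $\Phi$, then the nearby zeros form the graph of a smooth function $x(b)$.

The following form of the similarity principle is also standard; compare [HLS].

**Lemma 1.** *Let $\psi$ be a $W^{1,2}$ section of a complex line bundle with connection over $S^2$, of negative degree. If $|\bar\partial\psi|\le c|\psi|$, then $\psi=0$.*

*Proof.* Write $\bar\partial\psi=a\psi$ with $a$ a bounded $(0,1)$-form. Since $H^{0,1}(S^2)=0$, we have $a=\bar\partial h$ for some $h\in W^{1,4}$. Then $e^{-h}\psi$ is holomorphic, hence zero. ∎

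### 2.2. Ruled structures

We work in a space that does not involve $\lambda$. Let $\mathcal R$ be the set of almost complex structures $J$ on $X$, inducing the standard orientation, for which $X$ is smoothly fibred over $S^2$ by $J$-holomorphic spheres of class $F$. Three facts about $\mathcal R$ are classical.

* $\mathcal J^\lambda\subset\mathcal R$ for every $\lambda\ge0$ ([Gr], [M1]; see [AM, Prop. 2.1(i)]).
* $\mathcal R$ is open among all almost complex structures. Indeed, the fibres are automatically regular [HLS]. So their compact family persists under perturbation, and its evaluation map remains a diffeomorphism.
* Every $J\in\mathcal R$ is tamed by a symplectic form. Take a closed form that is positive on the fibres [T], and add a large multiple of the pullback of an area form on the base. This pullback is nonnegative on all pairs $(v,Jv)$, and positive unless $v$ is vertical.

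Let $J\in\mathcal R$. By positivity of intersections, a nonconstant $J$-holomorphic sphere has nonnegative intersection number with $F$. It covers a fibre if this number is $0$, and is an embedded section if it is $1$.

For $k\ge1$ let $\mathcal R_k$ be the set of $J\in\mathcal R$ with a holomorphic sphere $C_J$ in class $A-kF$. Since $(A-kF)\cdot(A-mF)<0$, the sphere $C_J$ is unique and the sets $\mathcal R_k$ are disjoint. Let $\mathcal R_0$ be the rest of $\mathcal R$. Then $\mathcal J_k^\lambda=\mathcal J^\lambda\cap\mathcal R_k$.

### 2.3. Degenerations

Let $J_n\in\mathcal R_k$, with $k\ge1$, converge to $J\in\mathcal R$, and put $C_n=C_{J_n}$. Fix a symplectic form $\omega$ taming $J$, and hence $J_n$ for large $n$. Give $C_n$ the metric $|a|^2=\omega(a,J_na)$. Its area form is $\omega|_{C_n}$, so its total area is independent of $n$.

By Gromov compactness [MS, Ch. 5], a subsequence of the $C_n$ converges to a stable map of class $A-kF$. Let $u^\alpha:S^2\to X$ be its nonconstant components. We use the following properties of the convergence.

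* There are finite sets $Z^\alpha$ and holomorphic parametrizations $u_n^\alpha:S^2\to C_n$ with $u_n^\alpha\to u^\alpha$ in $C^\infty_{loc}(S^2\setminus Z^\alpha)$. We include the critical points of $u^\alpha$ in $Z^\alpha$.
* For compact sets $Q^\alpha\subset S^2\setminus Z^\alpha$, the images $u_n^\alpha(Q^\alpha)$ are disjoint for large $n$. The remainder of $C_n$ has arbitrarily small area if the $Q^\alpha$, and then $n$, are large enough.

Intersecting with $F$ shows that one component is a section $\Delta$ and that the others cover fibres. Hence $J\in\mathcal R_m$ for some $m\ge k$, and $\Delta=C_J$. If $m=k$, there are no other components and the convergence is smooth.

The inequality $\omega(A-kF)>0$ bounds $k$ near $J$. It follows that each $\bigcup_{k\le m}\mathcal R_k$ is open.

## 3. The strata and their conormal spaces

Let $J\in\mathcal R_k$ with $k\geq 1$. Write $C=C_J$, $j=J|_{TC}$, $N=TX|_C/TC$ and $K_J=\Lambda^{2,0}_JT^*X$. For a section $\eta$ of $K_J|_C$ and any endomorphism field $Y$ of $TX$, define a 2-form on $C$ and a number by
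$$
\eta_Y(a,a')=\eta(Ya,a')+\eta(a,Ya'),\qquad \langle\eta,Y\rangle=\operatorname{Im}\int_C\eta_Y .
$$
Since $\eta$ vanishes on $TC\times TC$, these depend only on the induced map $Y^\perp:TC\to N$. If $Y^\perp$ is antilinear, then $\eta_Y(a,ja)=2i\,\eta(Ya,a)$. So the pairing identifies $K_J|_C$ with the dual of the bundle of antilinear maps $TC\to N$.

Writing $L_V$ for the Lie derivative, put
$$
H_J=\{\eta:\ \langle\eta,L_VJ\rangle=0\text{ for all vector fields }V\text{ on }X\}.
$$

**Lemma 2.** *The set $\mathcal R_k$ is a submanifold of $\mathcal R$ of codimension $4k-2$, and its conormal space at $J$ is $H_J$. For $J'\in\mathcal R_k$ near $J$ there is a $(j,J')$-holomorphic parametrization $u_{J'}:C\to C_{J'}$ depending smoothly on $J'$, with $u_J$ the inclusion.*

*Proof.* For the flow $\phi_t$ of $V$ we have $J\,d\phi_t-d\phi_t\,j=d\phi_t(\phi_t^*J-J)$ on $TC$. Hence the linearization of $u\mapsto J\,du-du\,j$ at the inclusion is
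$$DV=(L_VJ)|_{TC}.$$
This is $2J$ times a real Cauchy–Riemann operator on $TX|_C$.

On the subbundle $TC$, the operator $D$ is surjective, and its kernel is the Lie algebra of the Möbius group. The induced operator $D^N$ on $N$ is injective by Lemma 1, since $\deg N=-2k$. By Riemann–Roch, $\operatorname{coker}D=\operatorname{coker}D^N$ has dimension $4k-2$. Its dual is $H_J$, by definition and elliptic regularity.

Choose a complement $O$ of $\operatorname{im}D$ consisting of smooth sections. For $u=\exp V$ and $J'$ near $J$, let $\Phi(V,J')$ be obtained from $J'du-du\,j$ by parallel transport to $TX|_C$ and projection to the $(j,J)$-antilinear part. It vanishes exactly when $u$ is $J'$-holomorphic. By the implicit function theorem in Sobolev spaces, the equation
$$\Phi(V,J')=\kappa,\qquad V\perp\ker D,\quad\kappa\in O,$$
has a unique small solution $(V(J'),\kappa(J'))$, which is smooth in $J'$. By elliptic regularity $V(J')$ is a smooth section. The same theorem in the higher Sobolev spaces shows that $J'\mapsto V(J')$ is smooth into $C^\infty$.

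If $\kappa(J')=0$, then $J'\in\mathcal R_k$. Conversely, let $J'\in\mathcal R_k$ be close to $J$. By §2.3, $C_{J'}$ has a holomorphic parametrization close to the inclusion. After a Möbius transformation it equals $\exp V$ with $V\perp\ker D$, so $\kappa(J')=0$.

Finally, $d\kappa_J(Y)$ is the $O$-component of $Y|_{TC}$. So $d\kappa_J$ is onto, and its kernel is the annihilator of $H_J$. ∎

For a smooth map $f:P\to\mathcal R$, we call the sets $P_k=f^{-1}(\mathcal R_k)$ the *strata* of $P$. We say that $f$ is *transverse* at $p\in P_k$ if $k=0$, or if $\langle\eta,df_p(\cdot)\rangle\ne0$ for every nonzero $\eta\in H_{f(p)}$. In the latter case $P_k$ is a submanifold of codimension $4k-2$ near $p$, and these functionals are its conormal vectors.

**Proof of part 1.** The tangent space $T_J\mathcal J^\lambda$ consists of the antilinear endomorphism fields that are symmetric for $\omega^\lambda(\cdot,J\cdot)$. Any antilinear $\beta:TC\to TC^\perp$ equals $Y^\perp$ for such a field: extend $\beta+\beta^T$ from $C$ to $X$. So the inclusion $\mathcal J^\lambda\to\mathcal R$ is transverse. ∎

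The elements of $H_J$ satisfy a differential inequality whose constant does not involve the curvature of $C$.

**Lemma 3.** *Let $\eta\in H_J$, and write $\eta=h\,\Omega$ in a local frame $\Omega$ of $K_J$ on $X$. Then $|\bar\partial h|\le c|h|$ on $C$. The constant depends only on a bound for $|d\Omega|/|\Omega|$ in a Hermitian metric.*

*Proof.* Extend $\eta$ to a $(2,0)$-form on $X$, so that $\eta(J\cdot,\cdot)+\eta(\cdot,J\cdot)=2i\eta$. Apply $L_V$ and restrict to $C$. The two terms on the left that contain $L_V\eta$ cancel, because $j$ has trace zero. This leaves $\eta_{L_VJ}=2i\,L_V\eta|_C$. By Cartan's formula and Stokes' theorem,
$$0=\langle\eta,L_VJ\rangle=2\operatorname{Re}\int_C\iota_Vd\eta .$$
As $V$ is arbitrary, $\operatorname{Re}\iota_Vd\eta|_C$ vanishes pointwise. Since $\Omega|_C=0$ and $\iota_V\Omega|_C$ has type $(1,0)$, this says that
$$\operatorname{Re}(\bar\partial h\wedge\iota_V\Omega)=\operatorname{Re}(h\,\iota_Vd\Omega)\quad\text{on }C.$$
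Now take for $V$ the unit normal vector that maximizes the left side. ∎

## 4. Regularity of the stratification

### 4.1. Sections over degenerating spheres

We keep the setting of §2.3. Constants $c$ do not depend on $n$. The bundles pulled back by $u_n^\alpha$ and by $u^\alpha$ are identified by parallel transport.

**Lemma 4.** *Let $\Lambda\to X$ be a Hermitian line bundle with a unitary connection. Let $\psi_n$ be smooth sections of $\Lambda|_{C_n}$ with $\|\psi_n\|_2+\|\bar\partial\psi_n\|_2\le c$.*

1. *$\int_R|\psi_n|^2\le c\operatorname{area}(R)^{1/2}$ for every measurable $R\subset C_n$.*
2. *Along a subsequence, each $\psi_n\circ u_n^\alpha$ converges in $L^2_{loc}(S^2\setminus Z^\alpha)$ to some $\psi^\alpha\in W^{1,2}(S^2,(u^\alpha)^*\Lambda)$.*
3. *Suppose that $|\bar\partial\psi_n|\le c|\psi_n|+e_n$. If $e_n\circ u_n^\alpha\to0$ in $L^2_{loc}$ and $\deg(u^\alpha)^*\Lambda<0$, then $\psi^\alpha=0$.*

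*Proof.* Integration by parts gives $\|\nabla\psi_n\|_2^2\le2\|\bar\partial\psi_n\|_2^2+c\|\psi_n\|_2^2$, where $c$ bounds the curvature of $\Lambda$. So $\|\nabla\psi_n\|_2$ is bounded.

Cover $X$ by finitely many small Darboux balls. If a compact subsurface $R\subset C_n$ lies in one of them, then
$$\operatorname{area}(R)=\int_{\partial R}\sum x_i\,dy_i\le c\operatorname{length}(\partial R)^2,$$
because on each boundary circle we may subtract constants from the $x_i$. As in [FF], the coarea formula turns this into a Sobolev inequality. For a smooth $\varphi\ge0$ on $C_n$ supported in one ball,
$$
\|\varphi\|_2\le\int_0^\infty\operatorname{area}\{\varphi>t\}^{1/2}dt\le c\int_0^\infty\operatorname{length}\{\varphi=t\}\,dt=c\|d\varphi\|_1 .
$$
A fixed partition of unity on $X$ then gives $\|\varphi\|_2\le c(\|d\varphi\|_1+\|\varphi\|_1)$ for all smooth $\varphi\geq 0$. Taking $\varphi=|\psi_n|^2$ bounds $\|\psi_n\|_4$, and (1) follows from Hölder's inequality.

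By Rellich's theorem, a subsequence of $\psi_n\circ u_n^\alpha$ converges strongly in $L^2_{loc}$ and weakly in $W^{1,2}_{loc}$ away from $Z^\alpha$. By conformal invariance, the limit has $\nabla\psi^\alpha\in L^2(S^2\setminus Z^\alpha)$. The Poincaré inequality for $|\psi^\alpha|$ gives $\psi^\alpha\in L^2$, and points are removable for $W^{1,2}$. This proves (2).

In (3), weak lower semicontinuity gives $|\bar\partial\psi^\alpha|\le c|du^\alpha||\psi^\alpha|$ almost everywhere, so Lemma 1 applies. ∎

By (1), the small-area remainder of $C_n$ contributes arbitrarily little to integrals of $|\psi_n|$ or $|\psi_n|^2$. So limits of such integrals can be computed one component at a time.

### 4.2. The main estimate

Fix $m\ge1$. A *slice* is a smooth map $s$ from an open ball about $0\in\mathbb R^{4m-2}$ to $\mathcal R$, such that $s(0)\in\mathcal R_m$ and $s$ is transverse at $0$. A slice is *good* if it maps every $\xi\neq0$ into $\bigcup_{k<m}\mathcal R_k$, and its restriction to every sphere $|\xi|=\text{const}>0$ is transverse.

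**Proposition 5.** *Let $f(b,\xi)$ be a smooth family of slices, defined near the origin of $G\times\mathbb R^{4m-2}$.*

**(b)** *On a small enough product neighbourhood of the origin, all the slices $f(b,\cdot)$ are good.*

**(w)** *For each $v\in G$ there is $c>0$ with the following property. At every $(b,\xi)$ close enough to the origin, some vector $(v,w)$ with $|w|\le c|\xi|$ is tangent to the stratum through $(b,\xi)$.*

These are the forms of Whitney's condition (b) and Verdier's condition (w) that we need.

*Proof.* Put $J=f(0,0)$ and $\Delta=C_J$. By the implicit function theorem and §2.3, near the origin the $m$-th stratum is $\{\xi=0\}$ and all other strata have $k<m$.

**Step 1: normalization.** Replacing $f(b,\xi)$ by $\phi_b^*f(b,\xi)$, for a smooth family of diffeomorphisms $\phi_b$ with $\phi_0=\mathrm{id}$, does not change the strata. Nor does it change transversality, since the new terms in $df$ are Lie derivatives. We use this freedom to arrange that
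$$f(b,0)=J\quad\text{on }TX|_\Delta\quad\text{for all small }b.\tag{1}$$

First write $u_{f(b,0)}=\exp V_b$. Extend $V_b$ to $X$ by a fixed linear extension operator, and pull back by $\exp V_b$. Now $J'=f(b,0)$ equals $J$ on $T\Delta$.

The automorphism $\Theta=\frac12(1-J'J)$ of $TX|_\Delta$ is then the identity on $T\Delta$, and satisfies $J'\Theta=\Theta J$. Choose a vector field $W_b$, depending linearly on $\Theta-1$, that vanishes on $\Delta$ and has derivative $\Theta-1$ there. Pulling back by $\exp W_b$ gives (1).

**Step 2: reduction to sequences.** Let $q_n=(b_n,\xi_n)\to0$, with $J_n=f(q_n)\in\mathcal R_k$ and $1\le k<m$. Put $\varepsilon_n=|\xi_n|$. Take $\eta_n\in H_{J_n}$ with $\|\eta_n\|_2=1$, and define
$$
\ell_n'=\langle\eta_n,\partial_bf(q_n)\,\cdot\,\rangle\in G^*,\qquad 
\ell_n''=\langle\eta_n,\partial_\xi f(q_n)\,\cdot\,\rangle\in(\mathbb R^{4m-2})^*.
$$
We shall show that, along a subsequence,
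$$
\text{(A)}\ \ \ell_n''\to\ell''\ne0,\qquad
\text{(W)}\ \ \ell_n'(v)=O(\varepsilon_n),\qquad
\text{(B)}\ \ \ell_n''(\xi_n)=o(\varepsilon_n).
$$

This suffices. If (b) failed, we could choose $q_n$ and $\eta_n$ so that $\ell_n''$ vanishes on $\xi_n^\perp$. Then $|\ell_n''(\xi_n)|=\varepsilon_n|\ell_n''|$, contradicting (A) and (B).

Given (b), the least $|w|$ for which $(v,w)$ is tangent to the stratum equals the maximum of $|\ell'(v)|/|\ell''|$ over the nonzero conormal vectors $(\ell',\ell'')$. So a failure of (w) would contradict (A) and (W).

From now on we pass to subsequences freely, beginning with one as in §2.3.

**Step 3: proof of (A).** Identify $K=K_J$ with $K_{J_n}$ by projection. Local frames of $K$ become frames of $K_{J_n}$ that converge smoothly. So Lemma 3 gives
$$|\bar\partial\eta_n|\le c|\eta_n|\tag{2}$$
for a fixed connection on $K$.

Since $K\cdot F=-2$, Lemma 4 shows that the limit of $\eta_n$ vanishes on every fibre component. Its limit $\eta$ on $\Delta$ therefore has norm $1$, and
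$$\langle\eta_n,Y_n\rangle\to\langle\eta,Y\rangle\quad\text{whenever }Y_n\to Y\text{ uniformly on }X.\tag{3}$$
Taking $Y_n=L_VJ_n$ shows that $\eta$ annihilates every $L_VJ$. Thus $\eta$ is smooth and lies in $H_J$. By (3), $\ell_n''\to\ell''=\langle\eta,\partial_\xi f(0,0)\,\cdot\,\rangle$. This is nonzero because $f(0,\cdot)$ is a slice.

**Step 4: proof of (W).** Choose a tubular neighbourhood of $\Delta$ whose fibres are tangent to $J$-complex lines along $\Delta$. Use finitely many bundle charts $(x,y)$ on it, with $\Delta=\{y=0\}$. Let $r$ denote distance to $\Delta$.

Pull the normal bundle $N$ of $\Delta$ back to this neighbourhood. Its tautological section $y$ trivializes it away from $\Delta$. So it extends to a line bundle $\mathcal O(\Delta)$ on $X$, with a section $\sigma$ such that $|\sigma|$ is comparable to $r$.

Along $\Delta$, the derivative $\nabla\sigma$ is the $J$-linear projection $TX\to N$. By (1), $|J_n-J|\le c\varepsilon_n$ along $\Delta$. Hence $|\nabla\sigma+i\nabla\sigma\circ J_n|\le c(r+\varepsilon_n)$ on $X$. Together with (2), this shows that $\psi_n=\eta_n\otimes\sigma$ satisfies
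$$|\bar\partial\psi_n|\le c|\psi_n|+c\,\varepsilon_n|\eta_n|\quad\text{on }C_n.\tag{4}$$
By adjunction, $K\otimes\mathcal O(\Delta)$ is negative on every component of the limit:
$$(K+\Delta)\cdot F=-1,\qquad(K+\Delta)\cdot\Delta=-2.$$

Put $t_n=\|\psi_n\|_2+\varepsilon_n$, and apply Lemma 4 to $\psi_n/t_n$. The error term coming from (4) is $e_n=c(\varepsilon_n/t_n)|\eta_n|$. By Step 3 it tends to zero on the fibre components. So *the limit of $\psi_n/t_n$ vanishes on the fibre components.*

If $\varepsilon_n/t_n\to0$ along a subsequence, then the limit vanishes on $\Delta$ too, and so $\|\psi_n\|_2/t_n\to0$. This is impossible, because the two ratios have sum $1$. Therefore
$$t_n=O(\varepsilon_n).\tag{5}$$

By (1), $\partial_bf(b,0)v$ vanishes along $\Delta$, so $|\partial_bf(q_n)v|\le c(r+\varepsilon_n)$. Consequently
$$|\ell_n'(v)|\le c\int_{C_n}\big(|\psi_n|+\varepsilon_n|\eta_n|\big)=O(\varepsilon_n).$$

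**Step 5: proof of (B).** Let $V$ be a vector field that equals the Euler field $y\,\partial_y$ near $\Delta$. In block form with respect to $(x,y)$, every endomorphism field $Y$ satisfies
$$
L_VY=\begin{pmatrix}VY_{11}&VY_{12}+Y_{12}\\ VY_{21}-Y_{21}&VY_{22}\end{pmatrix}\quad\text{near }\Delta.\tag{6}
$$

Put $J_n'=f(b_n,0)$ and $T_n=L_VJ_n'$. By (1), the off-diagonal blocks of $J_n'$ vanish on $\Delta$. So (6) and Taylor's formula give $|T_n|\le cr$ and $|(T_n)_{21}|\le cr^2$.

The first bound shows that $|T_n^\perp|=r\theta_n$ on $C_n$, with $\theta_n$ uniformly bounded. Over compact subsets of the punctured component $\Delta$, the corresponding part of $C_n$ is a graph $y=y_n(x)$ with $y_n\to0$ in $C^1$. There $|T_n^\perp|\le c|(T_n)_{21}|+c|T_n||dy_n|$, so we may take $\theta_n\le c(|y_n|+|dy_n|)$.

Thus $\theta_n\to0$ on $\Delta$, while $\psi_n/t_n\to0$ on all other components. By Lemma 4 and (5),
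$$|\langle\eta_n,T_n\rangle|\le c\int_{C_n}\theta_n|\psi_n|=o(\varepsilon_n).$$

We may assume that $\xi_n/\varepsilon_n\to\hat\xi$. Then $Y_n=(J_n-J_n')/\varepsilon_n$ converges smoothly to $Y=\partial_\xi f(0,0)\hat\xi$. Since $\eta_n\in H_{J_n}$, (3) gives
$$
0=\varepsilon_n^{-1}\langle\eta_n,L_VJ_n\rangle=\varepsilon_n^{-1}\langle\eta_n,T_n\rangle+\langle\eta_n,L_VY_n\rangle\longrightarrow\langle\eta,L_VY\rangle .
$$
The pairing with $\eta$ sees only the lower left block along $\Delta$. So by (6), $\langle\eta,L_VY\rangle=-\langle\eta,Y\rangle=-\ell''(\hat\xi)$. Hence $\ell''(\hat\xi)=0$, which is (B). ∎

## 5. Flows that preserve the strata

This section follows Verdier [V], with parameters added.

Let $P\subset G\times\mathbb R^d$ be open. Its *leaves* are the sets $P\cap(\{b\}\times\mathbb R^d)$. Let $f:P\to\mathcal R$ be a smooth map whose restriction to every leaf is transverse.

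A continuous function $\varphi$ on $P$ is *rugose* if every point $p$ has a neighbourhood and a constant $c$ such that
$$|\varphi(q)-\varphi(q')|\le c|q-q'|$$
whenever $q,q'$ lie in that neighbourhood and in the same leaf, and $q'$ lies in the stratum of $p$. Smooth functions are rugose, and so are smooth functions of rugose functions.

A vector field $v:P\to\mathbb R^d$ along the leaves is *admissible* if it is rugose and tangent to the strata. These notions are invariant under smooth coordinate changes that preserve $b$.

**Lemma 6.**

1. *A vector at $p$ that is tangent to the leaf and to the stratum extends to an admissible field near $p$.*
2. *Let $h:P\to\mathbb R^l$ be smooth and a submersion on each stratum of each leaf. For every $a\in\mathbb R^l$ there is an admissible field $v$ on $P$ with $dh(v)=a$.*
3. *An admissible field has a continuous local flow, which preserves leaves and strata.*

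*Proof.* (1) Let $p\in P_m$ and use induction on $m$. If $m=0$, take a constant field.

Otherwise choose coordinates $(b,x,\xi)$ near $p$ in which $P_m=\{\xi=0\}$. The given vector extends to a constant field $v_0$ in the $x$-directions. Apply Proposition 5(w) with parameter $(b,x)$. At each nearby point with $\xi\ne0$, it gives a vector tangent to the leaf and the stratum and within $c|\xi|$ of $v_0$. By induction this vector extends to a local admissible field $v$. After shrinking its domain, this field satisfies
$$|v-v_0|<2c|\xi|.$$
Patch these fields with a smooth partition of unity on $\{\xi\ne0\}$, and set $v=v_0$ on $\{\xi=0\}$. The inequality survives the patching, and it shows that $v$ is rugose along $\{\xi=0\}$.

(2) Near any point, (1) gives admissible fields $v_1,\dots,v_l$ such that the $dh(v_i)$ form a basis of $\mathbb R^l$. The coefficients of $a$ in this basis are rugose, which solves the problem locally. Patch with a partition of unity.

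(3) By Peano's theorem, applied in the stratum of the leaf through $p$, some integral curve $\gamma$ starting at $p$ stays in that stratum for a short time. Any other integral curve $\gamma_1$ starting at $p$ satisfies $|\dot\gamma_1-\dot\gamma|\le c|\gamma_1-\gamma|$ for small times. So $\gamma_1=\gamma$ by Gronwall's inequality.

Thus integral curves are unique and never change stratum. For a continuous field, uniqueness implies continuous dependence on the initial point and on the parameter $b$ [H, Ch. II, Theorem 3.2]. ∎

From now on, *isomorphism* means a homeomorphism that preserves the labelled strata.

**Corollary 7.** *Let $\mathbb B\subset\mathbb R^{4m-2}$ be an open ball about $0$.*

1. *For a good slice defined on $\mathbb B$, all the spheres about $0$ are isomorphic, and $\mathbb B$ is isomorphic to the open cone on any one of them.*
2. *Let $U\subset G$ be open, and let $f:U\times\mathbb R\times\mathbb B\to\mathcal R$ be a smooth family of good slices $f(b,t,\cdot)$. Then there is an isomorphism $U\times\{0\}\times\mathbb B\to U\times\{1\}\times\mathbb B$ preserving $b$ and $|\xi|$.*

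*Proof.* Remove $\{\xi=0\}$. The spheres are transverse to the strata, so Lemma 6(2) applies. In (1) use $h=|\xi|$ and $a=1$. In (2) use $h=(t,|\xi|)$ and $a=(1,0)$.

On each leaf $h$ is proper onto its image, so the flow exists for the required times. It gives the isomorphisms away from $\xi=0$. They and their inverses extend continuously over $\xi=0$, because $|\xi|$ is the cone coordinate in (1) and is preserved in (2). ∎

## 6. Proof of parts 2 and 3

### 6.1. A model slice

By Serre duality, identify $H^1(\mathbb{CP}^1,\mathcal O(-2m))$ with the dual of the space of polynomials of degree at most $2m-2$. Its coordinates are $\xi_i=\xi(z^i)$. Choose Dolbeault representatives $\beta_\xi$ depending linearly on $\xi$. Let $E_\xi$ be the smooth bundle $E=\mathcal O(-m)\oplus\mathcal O(m)$ with the holomorphic structure
$$\begin{pmatrix}\bar\partial&\beta_\xi\\0&\bar\partial\end{pmatrix}.$$
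Identify the bundle of lines $\mathbb P(E)$ with $X$ by any orientation-preserving diffeomorphism that takes the fibre class to $F$. We obtain a smooth family of complex structures $I_\xi\in\mathcal R$.

The curve $\mathbb P(\mathcal O(m))$ has normal bundle $\mathcal O(-2m)$, so $I_0\in\mathcal R_m$. In affine coordinates $(z,w)$ around this curve, the $(1,0)$-forms of $I_\xi$ are spanned by $dz$ and $dw+\beta_\xi$. Hence $(I_\xi-I_0)^\perp=2i\beta_\xi$, while $D^N=2i\bar\partial$. Therefore $\xi\mapsto I_\xi$ is a slice.

By the Birkhoff–Grothendieck theorem, $E_\xi\cong\mathcal O(-k)\oplus\mathcal O(k)$ for some $k\ge0$. Then $I_\xi\in\mathcal R_k$ and $k=h^0(E_\xi(-1))$. The exact sequence
$$0\to\mathcal O(-m-1)\to E_\xi(-1)\to\mathcal O(m-1)\to0$$
identifies $H^0(E_\xi(-1))$ with the kernel of the bilinear form $(p,q)\mapsto\xi(pq)$ on polynomials of degree less than $m$. So $k$ is the corank of $(\xi_{i+j})$.

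The spheres of this slice are therefore rescaled copies of $\Sigma_m$, with strata $\Sigma_{m,k}$. By Proposition 5(b), a small sphere gives a transverse map $\Sigma_m\to\mathcal R$.

### 6.2. Comparison with the model

**Lemma 8.** *The spheres of every good slice $s$ are isomorphic to $\Sigma_m$.*

*Proof.* For a real endomorphism $Y$ without real eigenvalues, let $\rho(Y)$ act by $\pm i$ on the generalized eigenspaces whose eigenvalues have $\pm\operatorname{Im}>0$. Then $\rho$ is a smooth retraction onto the complex structures. Since $\rho(Y)$ is a polynomial in $Y$, it preserves all $Y$-invariant subspaces.

Let $J=s(0)$. By Smale's theorem [S], $\operatorname{Diff}^+(S^2,pt)\simeq SO(2)$. So an oriented $S^2$-bundle over $S^2$ with a section is determined by the self-intersection of that section. We may therefore choose the identification in §6.1 so that $J$ and $I_0$ have the same oriented fibres and the same oriented negative section $\Delta$.

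On an oriented plane, positive complex structures satisfy $a\wedge Ja>0$ for $a\neq 0$. This condition is convex and excludes real eigenvalues. Applying it to the vertical bundle and to its quotient, we see that
$$J_t=\rho\big((1-t)J+tI_0\big),\qquad 0\le t\le1,$$
is defined. The fibres and $\Delta$ are $J_t$-holomorphic, so $J_t\in\mathcal R_m$.

Put $s_0=s$ and let $s_1$ be the model slice. Write $s_i(\xi)=J_i+S_i\xi+R_i(\xi)$, where $S_i$ is the derivative at $0$. The normal bundle of $\mathcal R_m$ is trivial along the path $J_t$. So, after composing $s_1$ with a reflection if necessary, we can join $S_0$ to $S_1$ by a smooth path of linear maps $S_t:\mathbb R^{4m-2}\to T_{J_t}\mathcal R$ with images complementary to $T_{J_t}\mathcal R_m$. For small $\xi$,
$$s_t(\xi)=\rho\big(J_t+S_t\xi+(1-t)R_0(\xi)+tR_1(\xi)\big)$$
is then a smooth path of slices from $s_0$ to $s_1$.

Reparametrize this path so that it is constant for $t\le0$ and for $t\ge1$. By Proposition 5(b) and compactness of $[0,1]$, all the $s_t$ are good on a common ball. Now apply Corollary 7. ∎

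### 6.3. Conical neighbourhoods

**Proposition 9.** *Let $P$ be $\mathcal J^\lambda$ or a compact finite-dimensional manifold, and let $f:P\to\mathcal R$ be transverse. For $m\ge1$, the stratum $P_m$ has an open neighbourhood that is a locally trivial bundle over $P_m$, compatibly with the strata, with fibre the open cone on $\Sigma_m$.*

*Proof.* Let $\nu$ be the normal bundle of $P_m$, which has rank $4m-2$, and give it a Euclidean metric. We first need a tubular neighbourhood $e$, that is, an open embedding into $P$ of a neighbourhood of the zero section. This is standard in finite dimensions, and for $\mathcal J^\lambda$ the usual construction works as follows.

The Cayley transform $J\mapsto(J+J_*)^{-1}(J-J_*)$, for a fixed $J_*\in\mathcal J^\lambda$, identifies $\mathcal J^\lambda$ with an open subset of a Fréchet space $G$. Locally, $TP_m$ has a constant finite-dimensional complement in $G$. A partition of unity therefore gives splittings $\iota_b:\nu_b\to G$ whose images lie, locally in $b$, in a fixed finite-dimensional subspace $W$. Put $e(b,\xi)=b+\iota_b\xi$. This map commutes with projection to $G/W$. So it is a local diffeomorphism along the zero section, by the finite-dimensional inverse function theorem with parameters in $G/W$.

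To make $e$ injective, fix a metric on $P$. Choose $r_b>0$ so that $e$ is an open embedding on
$$U_b=\{(b',\xi):\operatorname{dist}(b',b)<r_b,\ |\xi|<r_b\}.$$
Let $U_b'\subset U_b$ be the subset where both $b'$ and $e(b',\xi)$ are at distance less than $r_b/3$ from $b$. If points of $U'_{b_1}$ and $U'_{b_2}$ have the same image and $r_{b_1}\ge r_{b_2}$, then both lie in $U_{b_1}$, so they coincide. Thus $e$ embeds $\bigcup_b U_b'$.

The fibres of $f\circ e$ are slices. By Proposition 5(b) and a partition of unity, they are good on balls of some smooth positive radius $\delta(b)$. Rescale the metric on $\nu$ so that $\delta=1$. The required neighbourhood is the image of the open unit ball bundle.

To trivialize it, take a convex chart $U\ni0$ of $P_m$ over which $\nu$ has an orthonormal frame. Choose a smooth $\chi:\mathbb R\to[0,1]$ with $\chi(0)=0$ and $\chi(1)=1$. Apply Corollary 7(2) to
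$$(b,t,\xi)\mapsto f\big(e(\chi(t)b,\xi)\big).$$
It gives an isomorphism over $U$ between the ball bundle and the product of $U$ with the fibre over $0$. By Corollary 7(1) and Lemma 8, that fibre is the open cone on $\Sigma_m$. ∎

**End of the proof of the Theorem.** The inclusion $\mathcal J^\lambda\to\mathcal R$ is transverse by §3. So Proposition 9 gives the bundle in part 2. Restricting it to the strata of index at least $k$ gives part 3.

It remains to show that $\mathcal L_{m,k}$ is stratified of the stated dimension. By §6.1 there is a transverse map $\Sigma_m\to\mathcal R$. So for $1\le j<m$ the set $\Sigma_{m,j}$ is a manifold of dimension
$$(4m-3)-(4j-2)=4(m-j)-1.$$
It is nonempty, since it contains the point whose only nonzero coordinate is $\xi_{m-j-1}=1$.

For $k\le j<m$, Proposition 9 applied to $P=\Sigma_m$ shows that $\Sigma_{m,j}$ has a neighbourhood in $\mathcal L_{m,k}$ that is a bundle of cones on $\mathcal L_{j,k}$. When $j=k$ this link is empty and the cone is a point. By induction on $m$, the space $\mathcal L_{m,k}$ is stratified, of dimension $4(m-k)-1$. ∎

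**Examples.** The two links computed in [M2] can now be read off.

* For $m=k+1$, the Hankel matrices of rank one are those with $\xi_i=z^{2k-i}w^i$, where $(z,w)\ne0$ is unique up to a common $2k$-th root of unity. So $\mathcal L_{k+1,k}$ is the lens space $L(2k,1)$.
* For $m=2$, the link in $\mathcal J^\lambda$ is $S^5$. Inside it, $\mathcal L_{2,1}=\mathbb{RP}^3$ is the preimage of the conic $\xi_0\xi_2=\xi_1^2$ in $\mathbb{CP}^2$.
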